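# A short construction of separated and clustered spikes for a planar Neumann problem with large exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Y. Zhang's theorems on separated and clustered spike solutions of $-\operatorname{div}(a\nabla u)+au=au^p$ with Neumann condition and large $p$. We double the domain and use the exact radial solution as the profile. The error is then exponentially small, and the linear theory reduces to two scalar relations with opposite signs. The proof also sharpens the conclusions and removes one hypothesis.

## 1. The theorem

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain with outer normal $\nu$, and let $a>0$ be smooth on $\overline\Omega$. We study

$$-\operatorname{div}(a\nabla u)+au=au^p,\quad u>0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega. \tag{1}$$

Let $G_\Omega(\cdot,y)$ be the Neumann Green function of $-a^{-1}\operatorname{div}(a\nabla\,\cdot)+1$. Its regular part is $H(x,y)=G_\Omega(x,y)+\frac1{2\pi}\log|x-y|$ for $y\in\Omega$, with $\frac1\pi$ in place of $\frac1{2\pi}$ for $y\in\partial\Omega$.

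Fix integers $k,l\ge0$ with $m=k+l\ge1$, and put

$$n=k+2l,\qquad \kappa=2(m^2+1),\qquad \varepsilon=e^{-p/4},\qquad \gamma=p^{p/(p-1)}\varepsilon^{2/(p-1)}.$$

Note that $n(n-1)/2\le m(2m-1)<\kappa$. Let $c_i=8\pi$ for $i\le l$ and $c_i=4\pi$ for $i>l$.

**Theorem.** *Suppose that $\xi_1^*,\dots,\xi_m^*\in\partial\Omega$ satisfy one of the following conditions.*

- **(S)** *They are distinct, each is a strict local maximum or strict local minimum of $a|_{\partial\Omega}$, and $\partial_\nu a(\xi_i^*)>0$ for $i\le l$.*
- **(C)** *They all equal one point $\xi_*$, which is a strict local maximum of $a$ on $\overline\Omega$.*

*Then for all large $p$ there are a solution $u_p$ of (1), points $\xi_1,\dots,\xi_l\in\Omega$ and $\xi_{l+1},\dots,\xi_m\in\partial\Omega$, and numbers $1\le\mu_i\le Cp^{n(n-1)/2}$ with the following properties as $p\to\infty$.*

*(a) With $\delta_i=\varepsilon\mu_i$, uniformly on $\overline\Omega$,*

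$$u_p(x)=\sum_{i=1}^m\frac1{\gamma\mu_i^{2/(p-1)}}\Big[\log\frac1{(\delta_i^2+|x-\xi_i|^2)^2}+c_iH(x,\xi_i)\Big]+O(1/p).$$

*(b) We have $\xi_i\to\xi_i^*$, $u_p(\xi_i)\to\sqrt e$ and $\max u_p\to\sqrt e$. Moreover $u_p\to0$ uniformly away from the $\xi_i^*$, and $pu_p^{p+1}\rightharpoonup e\sum_i c_i\boldsymbol\delta_{\xi_i^*}$ as measures on $\overline\Omega$.*

*(c) In case (S), $p\operatorname{dist}(\xi_i,\partial\Omega)\to4a(\xi_i^*)/\partial_\nu a(\xi_i^*)$ for $i\le l$. In case (C), the distances $|\xi_i-\xi_j|$ for $i\ne j$ and $\operatorname{dist}(\xi_i,\partial\Omega)$ for $i\le l$ are at least $p^{-n(n-1)/2}/C>p^{-\kappa}$.*

### Previous results

Esposito, Musso and Pistoia [EMP] constructed multi-spike solutions of the Dirichlet problem. Musso and Wei [MW] treated (1) with $a\equiv1$. Cases (S) and (C) are Theorems 1.1 and 1.3 of Zhang [Z], whose proof uses Green function expansions of Agudelo and Pistoia [AP]. In [Z], the remainder in (a) is $o(1)$ away from the spikes, the exponent is $\kappa$, and the distance in case (S) is only stated to be $O(1/p)$. Case (C) has there the extra hypothesis $\partial_\nu a(\xi_*)=0$.

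I know of no other proof of these theorems. The proof in [Z] follows [EMP]. It adds two correction terms to the Liouville bubble, and inverts the linearized operator with weighted norms, barriers and specially built test functions. Later constructions for large exponents [PR, BIP] keep the three-term ansatz.

### What is new

The proof below is still a finite-dimensional reduction, but it needs no correction terms, weighted spaces, barriers or $C^1$ expansions of the Green function.

- Doubling $\Omega$ turns every spike into an interior spike.
- The exact radial profile makes the error exponentially small, so all powers of $p$ can be ignored in the reduction.
- The exact scaling symmetry gives the linear estimate, in the plain supremum norm, by a comparison of signs (Lemma 4).
- The constraints are explicit, so the approximate solution is never differentiated with respect to the points.

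Zhang's layer solutions in higher dimensions (Theorems 1.2 and 1.4 of [Z]) are the cases $a=x_1^{k_1}$ and $a=x_1^{k_1}x_2^{k_2}$, read through $v=u(|y_1|,x_2)$ or $v=u(|y_1|,|y_2|)$. They therefore follow too. Removing the hypothesis $\partial_\nu a(\xi_*)=0$ matters here: it forces $\nabla a(\xi_*)=0$, and these weights have no critical point in $\overline\Omega$.

Several ideas are borrowed. Exact radial profiles with matched heights are used for fixed $p$ in plasma and vortex problems [CPY, CLW]. Comparison with the radial solution appears in blow-up analysis for large $p$ [T]. Removing multipliers by local Pohozaev identities is as in [PWY], and the maximization in Section 6 follows [Z].

**Conventions.** Throughout, $p$ is large and estimates are uniform in the positions of the spikes. We write $X\asymp Y$ if $X/Y$ lies between two positive constants. The symbol $\mathcal E$ denotes any quantity that is uniformly $O(e^{-cp})$ for some $c>0$. Thus $p^C\mathcal E=\mathcal E$ and $(1+\mathcal E)^p=1+\mathcal E$.

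## 2. Doubling the domain

By the Riemann mapping theorem and the Kellogg–Warschawski boundary regularity theorem, each boundary point has a neighbourhood in $\overline\Omega$ that is conformal to a half-disc, smoothly up to the boundary. Gluing $\overline\Omega$ to a mirror copy gives a closed Riemann surface $\Sigma$ with a reflection $x\mapsto\bar x$.

Around the distinct points among the $\xi_i^*$, fix disjoint charts $\{|x|<3\}$ centred at these points. In them $\overline\Omega$ is $\{x_2\ge0\}$ and $\bar x=(x_1,-x_2)$. Until Section 8, coordinates and distances refer to these charts.

Extend $a$ and the area element $dA$ evenly to $\Sigma$. In a chart $dA=b\,dx$. The functions $a,b$ are positive, Lipschitz, and smooth on each closed half-disc. Put

$$\mathcal Au=-\frac1{ab}\operatorname{div}(a\nabla u)+u,\qquad J(u)=\int_\Sigma a\Big(\frac{|\nabla u|^2+u^2}2-\frac{u_+^{p+1}}{p+1}\Big)dA.$$

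In a chart, the gradient term of $J$ is $\frac12\int a|\nabla u|^2dx$, by conformal invariance.

By standard elliptic theory, $\mathcal A:W^{2,q}(\Sigma)\to L^q(\Sigma)$ is invertible for $1<q<\infty$. By the maximum principle, its inverse $\mathcal G$ preserves positivity and satisfies $\|\mathcal Gh\|_\infty\le\|h\|_\infty$. A nonzero, even, continuous solution of $u=\mathcal G(u_+^p)$ is positive and restricts to a classical solution of (1).

Let $D$ be the union of the unit discs of the charts. For $y\in D$, put $d(x,y)=\min\{|x-y|,1\}$ if $x$ is in the chart of $y$, and $d(x,y)=1$ otherwise.

**Lemma 1.** *For $y\in D$, the kernel of $\mathcal G$ with respect to $dA(y)$ is*

$$G(x,y)=-\tfrac1{2\pi}\log d(x,y)+S(x,y),$$

*where $S$ is bounded and uniformly $\frac12$-Hölder on $\Sigma\times D$, and $\|\nabla_xS(\cdot,y)\|_{L^4}\le C$.*

*Proof.* Let $\chi$ be a cutoff in the chart of $y$, equal to $1$ for $|x|\le2$. Then

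$$\mathcal A\big(-\tfrac1{2\pi}\chi\log|\cdot-y|\big)=\boldsymbol\delta_y-h_y,\qquad h_y=h^0\log|\cdot-y|+h^1\cdot\nabla\log|\cdot-y|,$$

with $h^0,h^1$ bounded, supported in the chart and independent of $y$. By scaling,

$$\big\|\nabla\log|\cdot-y|-\nabla\log|\cdot-y'|\big\|_{L^{4/3}(\mathbb R^2)}=C|y-y'|^{1/2}.$$

So $y\mapsto h_y$ is bounded and $\frac12$-Hölder into $L^{4/3}$. The same holds for $y\mapsto\mathcal Gh_y$ into $W^{2,4/3}\subset W^{1,4}\subset C^{1/2}$. Finally $S(\cdot,y)=\mathcal Gh_y-\frac1{2\pi}\chi\log^+|\cdot-y|$, and the last term is Lipschitz. ∎

## 3. The radial profile

Call a function $\sigma$ on $\mathbb R^2$ *tame* if $|\sigma(z)|\le C(1+|z|)^{-3}$ with $C$ independent of $p$. Its Newtonian potential $N\sigma=-\frac1{2\pi}\log|\cdot|*\sigma$ satisfies

$$|\nabla N\sigma|\le C,\qquad \Big|N\sigma(z)+\frac{\log(1+|z|)}{2\pi}\int\sigma\Big|\le C\|\sigma\|_{L^1}^{1/2}. \tag{2}$$

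The second bound follows from Cauchy–Schwarz and the inequality

$$\Big|\log\frac{|z-z'|}{1+|z|}\Big|\le\log(1+|z'|)+\log(1+|z-z'|^{-1}).$$

Let $V$ be the radial solution of $-\Delta V=8(1+V/p)_+^p$ on $\mathbb R^2$ with $V(0)=0$. With $r=|z|$, put

$$w=1+V/p,\qquad f=8w_+^p,\qquad g=8w_+^{p-1},\qquad Z=rV'+\tfrac2{p-1}(p+V).$$

Also put $M(r)=-rV'(r)=\int_0^rsf(s)\,ds$ and $M=M(\infty)=\frac1{2\pi}\int f$.

**Lemma 2.**

*(i) $V\to V_\infty=-2\log(1+r^2)$ in $C^1_{\rm loc}$, and $f,g$ are tame.*

*(ii) $V=V_*+Nf$ for a constant $V_*=O(1)$, and $M=4+O(1/p)$.*

*(iii) For $T\in\{\partial_1V,\partial_2V,Z\}$, the function $gT$ is tame and $T=T_*+N(gT)$ for a constant $T_*$. For $T=\partial_jV$ we have $T_*=\int gT=0$. For $T=Z$ we have*

$$Z_*\to-2,\qquad p\int gZ\to16\pi.$$

*Proof.* (i) The function $M(r)$ is nonnegative and nondecreasing. So $V\le0$ and $0\le f\le g\le8e^{(1-1/p)V}\le8$. By Arzelà–Ascoli, $V$ converges to the unique radial solution of $-\Delta V_\infty=8e^{V_\infty}$ with $V_\infty(0)=0$.

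Since $-3V_\infty'(3)=3.6$, for $r\ge3$ we have $M(r)\ge3.5$ and $V\le-3.5\log(r/3)$. Hence $f,g$ are tame, and have compact support for each $p$.

(ii) The function $V-Nf$ is radial and harmonic, so it equals the constant $-Nf(0)=O(1)$. By (2), $|V|\le C\log(2+r)$. Integration by parts gives

$$\frac{M^2}2=-\int_0^\infty r^2V'f\,dr=\frac{2p}{p+1}\int_0^\infty rf\,\Big(1+\frac Vp\Big)dr=2M+O(1/p).$$

Now divide by $M\ge3.5$.

(iii) Each $T$ is uniformly bounded on the support of $g$. Differentiating (ii) gives $\partial_jV=N(g\,\partial_jV)$, and $g\,\partial_jV$ is odd.

The equation for $w$ is invariant under $w\mapsto t^{2/(p-1)}w(t\,\cdot)$. Differentiating at $t=1$ gives $-\Delta Z=gZ$. So $Z-N(gZ)$ is radial and harmonic, hence constant. For large $r$, Newton's theorem gives $V=V_*-M\log r$, and so

$$Z=-M+\frac{2(p+V_*)}{p-1}-\frac{2M}{p-1}\log r.$$

For large $r$ this also equals $Z_*-\frac1{2\pi}\log r\int gZ$. Comparing the two expressions gives both limits. ∎

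## 4. The approximate solution

On $\Sigma$ there will be $n$ spikes, since each interior spike has a mirror image. Let $\Lambda$ be the set of $\zeta=(\zeta_1,\dots,\zeta_n)$ such that each $\zeta_i$ lies in one of the discs $\{|x|<\frac12\}$ and $d(\zeta_i,\zeta_j)>p^{-\kappa}$ for $i\ne j$. Define

$$\mu_i=\prod_{j\ne i}d(\zeta_i,\zeta_j)^{-1},\qquad \delta_i=\varepsilon\mu_i.$$

These are smooth on $\Lambda$, with $0\le\log\mu_i\le C\log p$ and $|\nabla_\zeta\log\mu_i|\le Cp^\kappa$.

Near $\zeta_i$ the solution will look like $A_iw((x-\zeta_i)/\tau_i)$. We impose

$$p\,b(\zeta_i)\tau_i^2A_i^{p-1}=8,\qquad (p+V_*)A_i=2\pi M\sum_j\Gamma_{ij}A_j, \tag{3}$$

where $\Gamma_{ii}=S(\zeta_i,\zeta_i)-\frac1{2\pi}\log\tau_i$ and $\Gamma_{ij}=G(\zeta_i,\zeta_j)$ for $i\ne j$. The first condition makes the profile solve $-\Delta u=b(\zeta_i)u_+^p$. The second will match additive constants.

**Lemma 3.** *System (3) has a unique solution with all $A_i\in[1,e]$ and $\tau_i>0$. It is continuous in $\zeta$, and*

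$$A_i\to\sqrt e,\qquad \tau_i\asymp\delta_i,\qquad \Gamma=\frac p{8\pi}I+O(\log p),\qquad \frac{A_i}p=\frac{1+O(1/p)}{\gamma\mu_i^{2/(p-1)}}. \tag{4}$$

*Proof.* The two conditions say that $-\log\tau_i$ equals each side of

$$\frac{p-1}2\log A_i+\frac12\log\frac{p\,b(\zeta_i)}8=\frac{p+V_*}M-2\pi S(\zeta_i,\zeta_i)-2\pi\sum_{j\ne i}\Gamma_{ij}\frac{A_j}{A_i}.$$

Solve for the $\log A_i$ on the left. This gives a fixed point problem for $(\log A_i)\in[0,1]^n$. Since $\Gamma_{ij}=O(\log p)$ for $i\ne j$, the map has components $\frac12+O(p^{-1}\log p)$ and Lipschitz constant $O(p^{-1}\log p)$. The contraction principle gives existence, uniqueness and continuity.

At the fixed point $A_j/A_i=1+O(p^{-1}\log p)$, so the right side is $p/4-\log\mu_i+O(1)$. Thus $\tau_i\asymp\delta_i$. The rest follows from the definition of $\Gamma$ and the first condition in (3). ∎

Let $B=\{|z|\le e^{p/8}\}$ and $x_i(z)=\zeta_i+\tau_iz$. The *cores* $x_i(B)$ have radius $\mathcal E$, so they are disjoint. For tame $\sigma_1,\dots,\sigma_n$ supported in $B$, put

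$$P\sigma(x)=\sum_j\int G(x,x_j(z))\,\sigma_j(z)\,dz.$$

By Lemma 1,

$$P\sigma(x_i(z))=N\sigma_i(z)+\sum_j\Gamma_{ij}\int\sigma_j+\mathcal E\qquad(z\in B). \tag{5}$$

Off the cores $\mathcal AP\sigma=0$, so there $|P\sigma|$ is at most its maximum on their boundaries. In particular $\|P\sigma\|_\infty\le Cp$.

Our approximate solution is

$$U=P\sigma\quad\text{with}\quad\sigma_i=\frac{A_i}p\,f\,1_B.$$

By (2), the tail of $f$ outside $B$ contributes only $\mathcal E$ to $Nf$ on $B$. So (5) and (3) give

$$U(x_i(z))=\frac{A_i}p(V-V_*)+\frac{2\pi M}p\sum_j\Gamma_{ij}A_j+\mathcal E=A_iw(z)+\mathcal E\qquad(z\in B). \tag{6}$$

On $B$ we have $V=-4\log(1+r)+O(1)$, so $w$ decreases from $1$ to $\frac12+O(1/p)$. Since $\sqrt e/2=0.82\ldots$, the maximum principle gives

$$U\ge0.8\ \text{ on the cores},\qquad 0\le U\le0.85\ \text{ off the cores}. \tag{7}$$

Now let $u=U+\mathcal E$. Off the cores, $|u|^{p-1}=\mathcal E$. On the $i$-th core, by (3) and (6),

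$$pu^{p-1}dA=(1+\mathcal E)g\,dz,\quad pu^pdA=(1+\mathcal E)A_if\,dz,\quad pu^{p+1}dA=(1+\mathcal E)A_i^2fw\,dz. \tag{8}$$

Together with the bounds on $P$ and $\mathcal G$, this is the whole error estimate:

$$\|U-\mathcal G(U^p)\|_\infty=\mathcal E. \tag{9}$$

We also record the global shape of $U$. By Lemma 1 and (2), the integral $\int_BG(x,x_j(z))f\,dz$ equals $-(M+\mathcal E)\log(\tau_j+|x-\zeta_j|)+O(1)$ in the chart of $\zeta_j$, and is $O(1)$ elsewhere. Since $M=4+O(1/p)$,

$$U(x)=\sum_{j=1}^n\frac{A_j}p\log\frac1{(\delta_j+d(x,\zeta_j))^4}+O(1/p)\quad\text{on }\Sigma. \tag{10}$$

## 5. The reduction

Fix a smooth radial function $\omega\ge0$, $\omega\not\equiv0$, supported in the unit disc. Put

$$Y(z)=z\,\omega(z),\qquad Y_i(x)=\delta_i^{-2}Y\Big(\frac{x-\zeta_i}{\delta_i}\Big),\qquad \ell_i(u)=\int uY_i\,dx\in\mathbb R^2.$$

In the core variable, write $Y_i\,dx=\tilde Y_i\,dz$. The function $\tilde Y_i$ is odd. Since $\tau_i\asymp\delta_i$, its support and derivatives are uniformly bounded, and by Lemma 2(i)

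$$\int\tilde Y_i\,\partial_jV\,dz=-\eta_ie_j\quad\text{with }\eta_i\asymp1. \tag{11}$$

We first solve $J'(u)=\sum_i\lambda_i\cdot\ell_i$ and $\ell_i(u)=0$, with multipliers $\lambda_i\in\mathbb R^2$. That is, we look for a zero of the map

$$\Psi(u,\lambda)=\Big(u-\mathcal G\Big[u_+^p+\sum_i\frac{\lambda_i\cdot Y_i}{ab}\Big],\ (\ell_i(u))_i\Big)$$

of $C(\Sigma)\times\mathbb R^{2n}$ into itself. By (6), (9) and oddness, $\Psi(U,0)=\mathcal E$. Let $L=D\Psi(U,0)$.

**Lemma 4.** *For large $p$, $L$ is invertible and $\|L^{-1}\|\le p^2$.*

*Proof.* Since $L$ is the identity plus a compact operator, it suffices to prove the a priori bound. Suppose that along a sequence $p\to\infty$, $\zeta\in\Lambda$, we have $\|\phi\|_\infty+|\lambda|=1$ and $\|L(\phi,\lambda)\|\le p^{-2}$. Put

$$\phi_i=\phi\circ x_i,\qquad \sigma_i=g\phi_i1_B+\frac{\lambda_i\cdot\tilde Y_i}{a(\zeta_i)},\qquad \alpha_i=\int\sigma_i,\qquad \beta=\Gamma\alpha.$$

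By (7) and (8), $\phi=P\sigma+O(p^{-2})$. So (5) gives

$$\phi_i=N\sigma_i+\beta_i+O(p^{-2})\quad\text{on }B. \tag{12}$$

Evaluating at $z=0$ shows that $\beta=O(1)$. The form of $\Gamma$ in (4) then gives

$$p\alpha_i=8\pi\beta_i+o(1). \tag{13}$$

Take $T$ as in Lemma 2(iii), multiply (12) by $gT$ and integrate over $B$. The tails outside $B$ are $\mathcal E$ and $N$ is symmetric, so $\int_BgT\,N\sigma_i=\int(T-T_*)\sigma_i+\mathcal E$. The terms $\int_BgT\phi_i$ cancel, and we are left with

$$T_*\alpha_i=\frac{\lambda_i}{a(\zeta_i)}\cdot\int\tilde Y_iT+\beta_i\int gT+O(p^{-2}).$$

For $T=\partial_jV$, this and (11) give $\lambda_i\to0$. For $T=Z$ we have $\int\tilde Y_iZ=0$, and we obtain

$$p\alpha_i=-8\pi\beta_i+o(1). \tag{14}$$

The signs in (13) and (14) are opposite. Hence $\beta_i\to0$ and $p\alpha_i\to0$.

By (2) and (12), a subsequence of $\phi_i$ converges locally uniformly to a bounded function $\varphi$ with $\varphi=N(g_\infty\varphi)$, where $g_\infty=8(1+r^2)^{-2}$. Under stereographic projection, bounded solutions of $-\Delta\varphi=g_\infty\varphi$ are spherical harmonics of degree one. So

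$$\varphi=v_0Z_\infty+v\cdot\nabla V_\infty,\qquad Z_\infty=rV_\infty'+2,$$

for some $v_0\in\mathbb R$ and $v\in\mathbb R^2$. The limit of Lemma 2(iii) gives $N(g_\infty\varphi)=\varphi+2v_0$, so $v_0=0$. Then $\ell_i(\phi)\to0$ and (11) give $v=0$.

By dominated convergence, $\|\sigma_i\|_{L^1}\to0$. By (2), $|N\sigma_i|\le Cp|\alpha_i|+C\|\sigma_i\|_{L^1}^{1/2}\to0$ uniformly on $B$. Thus $P\sigma\to0$ uniformly on the cores, and hence on $\Sigma$. This contradicts $\|\phi\|_\infty+|\lambda|=1$. ∎

**Lemma 5.** *For $\zeta\in\Lambda$, the map $\Psi$ has a unique zero $(u_\zeta,\lambda)$ within distance $p^{-5}$ of $(U,0)$. It satisfies $u_\zeta=U+\mathcal E$ and $\lambda=\mathcal E$. The map $\zeta\mapsto u_\zeta$ is $C^1$ into $W^{2,q}$ for $1<q<\infty$.*

*Proof.* Let $\|u-U\|_\infty\le1/p$. By (7), $u_+^{p-2}\le CU^p+1$, so (9) gives $\|D^2\Psi\|\le p^2\|\mathcal G(u_+^{p-2})\|_\infty\le Cp^2$. Hence $\mathrm{id}-L^{-1}\Psi$ has Lipschitz constant $O(1/p)$ on the ball of radius $p^{-5}$, and it moves the centre by $\mathcal E$. The contraction principle gives the zero, and $D\Psi$ is invertible there.

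For fixed $p$, the map $\Psi$ depends smoothly on $\zeta$, which enters only through the $Y_i$. The implicit function theorem gives a local $C^1$ branch of zeros. Since $U$ is continuous in $\zeta$, this branch stays in the ball of uniqueness and so equals $u_\zeta$. The equation upgrades $C(\Sigma)$ to $W^{2,q}$. ∎

Write $u=u_\zeta$. Define the reduced energy and the *forces* by

$$F(\zeta)=J(u),\qquad Q_i=-\int(\lambda_i\cdot Y_i)\nabla u\,dx=\int u\,\nabla(\lambda_i\cdot Y_i)\,dx\in\mathbb R^2.$$

**Lemma 6.** *If all $Q_i$ vanish, or if $\nabla F(\zeta)=0$, then $\lambda=0$, so that $u=\mathcal G(u_+^p)$.*

*Proof.* By (6) and (11), $Q_i=\frac{A_i\eta_i}{p\tau_i}(\lambda_i+\mathcal E|\lambda_i|)$. Thus $|\lambda_i|\le\mathcal E|Q_i|$, which settles the first case. Differentiating the constraints $\ell_j(u_\zeta)=0$ gives

$$\nabla_{\zeta_i}F=\sum_j\lambda_j\cdot\ell_j(\nabla_{\zeta_i}u)=-\sum_j\int u\,\lambda_j\cdot\nabla_{\zeta_i}Y_j\,dx=Q_i+O(p^\kappa|\lambda|).$$

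The last term comes from differentiating the scales $\delta_j$. So $\nabla F=0$ implies $|\lambda|\le\mathcal E|\lambda|$. ∎

Call $\zeta$ *symmetric* if $\zeta=(\xi_1,\dots,\xi_m,\bar\xi_1,\dots,\bar\xi_l)$ with $\xi_i\in\Omega$ for $i\le l$ and $\xi_i\in\partial\Omega$ for $i>l$. Let $\iota$ be the involution of $\Lambda$ that reflects all points and exchanges the labels $i$ and $m+i$ for $i\le l$. The symmetric configurations form an open subset of its fixed set.

By uniqueness in Lemmas 3 and 5, $u_{\iota\zeta}(x)=u_\zeta(\bar x)$. Hence $F\circ\iota=F$, and $u_\zeta$ is even when $\zeta$ is symmetric. It remains to find a symmetric $\zeta$ with $\lambda=0$.

## 6. The clustered case

The constraints give $J'(u)u=0$, so $F=\frac{p-1}{2(p+1)}\int au_+^{p+1}dA$. By (8),

$$F=\frac{p-1}{2p(p+1)}\Big(\int fw\Big)\sum_ia(\zeta_i)A_i^2+\mathcal E,\qquad \int fw\to8\pi.$$

By (4), $A_i^2=(p/\gamma)^2\big(1-\frac4p\log\mu_i+O(1/p)\big)$. Put $a_*=a(\xi_*)$. Then there is $K_p\asymp p^2$, independent of $\zeta$, such that

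$$K_pF=npa_*-W+O(1),\qquad W(\zeta)=p\sum_i\big(a_*-a(\zeta_i)\big)+4\sum_ia(\zeta_i)\log\mu_i. \tag{15}$$

In case (C) there is a single chart. Choose $r_0<\frac12$ with $a(x)<a_*$ for $0<|x|\le r_0$. Maximize $F$ over the compact set of symmetric $\zeta$ with

$$|\zeta_i|\le r_0,\qquad |\zeta_i-\zeta_j|\ge2p^{-\kappa}\quad(i\ne j). \tag{16}$$

On this set every term of $W$ is nonnegative.

As a competitor, take a fixed symmetric configuration of distinct points and divide it by $p$. Since $a$ is Lipschitz, it satisfies

$$W\le4a_*n(n-1)\log p+O(1).$$

By (15), the maximizer satisfies the same bound. Therefore $a_*-a(\zeta_i)=O(p^{-1}\log p)$, which forces $\zeta_i\to0$. It also follows that $\sum_j\log\mu_j\le n(n-1)\log p+O(1)$. Since $\mu_j\ge|\zeta_i-\zeta_j|^{-1}$ for $j\ne i$, we have $\prod_j\mu_j\ge\mu_i^2$. Hence

$$|\zeta_i-\zeta_j|^{-1}\le\mu_i\le Cp^{n(n-1)/2}=o(p^\kappa). \tag{17}$$

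So all inequalities in (16) are strict at the maximizer, and $\nabla F$ is orthogonal to the fixed set of $\iota$. It is also tangent to that set, because $\iota$ is a linear isometry preserving $F$. Thus $\nabla F=0$, and $\lambda=0$ by Lemma 6. Estimate (17), which includes the pairs $\xi_i,\bar\xi_i$, gives (c) and the bound on $\mu_i$.

## 7. The separated case

In case (S) there are $m$ charts. In the $i$-th chart take $\xi_i=(s_i,t_i/p)$ if $i\le l$, and $\xi_i=(s_i,0)$ if $i>l$. Here $|s_i|\le\frac14$, and $t_i$ ranges over a fixed compact subset of $(0,\infty)$. Then $\mu_i=p/(2t_i)$ or $\mu_i=1$ respectively, as the theorem requires. On the axis, $\partial_2a$ denotes the derivative from above.

**Lemma 7.** *Uniformly in these parameters,*

$$\frac p{4\pi e}Q_i\cdot e_1=\partial_1a(s_i,0)+o(1)\qquad(i\le m),$$

$$\frac p{4\pi e}Q_i\cdot e_2=\partial_2a(s_i,0)+\frac{4a(s_i,0)}{t_i}+o(1)\qquad(i\le l).$$

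*Proof.* If $i\le l$, let $\rho=t_i/p$ and $h(x)=\log|x-\bar\xi_i|$. If $i>l$, let $\rho=1/p$ and $h=0$. Put $r=|x-\xi_i|$ and $D_\rho=\{r<\rho\}$. Then $\nabla h$ is bounded in $L^2(D_\rho)$.

We have $\|u-U\|_{H^1}^2\le C\|u-U\|_\infty\|\mathcal A(u-U)\|_{L^1}=\mathcal E$. We compute $\nabla U$ from Lemma 1 and Newton's theorem. The term $\nabla_xS$ is $O(\rho^{1/2})$ in $L^2(D_\rho)$, so

$$p\nabla u=-A_iM(r/\tau_i)\nabla\log r-4\sqrt e\,\nabla h+o(1)\quad\text{in }L^2(D_\rho). \tag{18}$$

Let $0\le\chi\le1$ be a cutoff supported in $D_\rho$, equal to $1$ on $D_{\rho/2}$, with $|\nabla\chi|\le Cp$. Then $Q_i\cdot e_j=-J'(u)[\chi\,\partial_ju]$. Put $\Theta(u)=\frac12|\nabla u|^2e_j-\partial_ju\,\nabla u$. Integration by parts gives

$$Q_i\cdot e_j=\frac12\int\chi\,\partial_ja\,|\nabla u|^2dx+\int a\,\Theta(u)\cdot\nabla\chi\,dx+\int\partial_j(ab\chi)\Big(\frac{u^2}2-\frac{u_+^{p+1}}{p+1}\Big)dx.$$

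*First term.* Since $f$ is tame, $M(s)=M+O(1/s)$. Also $M(s)\le4s^2$. So (18) gives

$$p^2\int\chi|\nabla u|^2dx=(1+o(1))\,2\pi A_i^2M^2\log(\rho/\tau_i)=(8\pi e+o(1))\,p.$$

In the cases stated, $\partial_ja=\partial_ja(s_i,0)+o(1)$ on $D_\rho$. The first term is therefore $\frac{4\pi e}p(\partial_ja(s_i,0)+o(1))$.

*Second term.* Let $v=\log r+h$. By (18), $p\nabla u=-4\sqrt e\,\nabla v+o(1)$ in $L^2(D_\rho\setminus D_{\rho/2})$, and $\nabla v$ is bounded in that space. So the term equals

$$\frac{16e\,a(s_i,0)}{p^2}\int\Theta(v)\cdot\nabla\chi\,dx+o(1/p).$$

The field $\Theta(v)$ is divergence free in $D_\rho\setminus\{\xi_i\}$, because $v$ is harmonic there. On a small circle about $\xi_i$ with outer normal $\mathbf n$,

$$\Theta(v)\cdot\mathbf n=-\frac{\mathbf n_j}{2r^2}-\frac{\partial_jh(\xi_i)}r+O(1)\qquad(r\to0).$$

The divergence theorem gives $\int\Theta(v)\cdot\nabla\chi=2\pi\partial_jh(\xi_i)$. For $i\le l$ we have $\nabla h(\xi_i)=\frac p{2t_i}e_2$. So the second term is $\frac{4\pi e}p\big(4a(s_i,0)/t_i+o(1)\big)$ for $j=2$, and $o(1/p)$ for $j=1$.

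*Third term.* The factor $\partial_j(ab\chi)$ is $O(p)$ everywhere and $O(1)$ on the core. By (10), $\|u\|_{L^4}\le C/p$, so $\int_{D_\rho}u^2\le Cp^{-3}$. The integral of $u_+^{p+1}$ is $O(1/p)$ on the core and $\mathcal E$ on the rest of $D_\rho$. So this term is $O(p^{-2})$. ∎

The charts are conformal, so $\partial_2a(0)=-\sqrt{b(0)}\,\partial_\nu a(\xi_i^*)<0$ for $i\le l$. Fix $0<t^-<t^+$ such that, for all small $|s|$, the quantity $\partial_2a(s,0)+4a(s,0)/t$ is positive at $t^-$ and negative at $t^+$.

Let $r_0>0$ be small. In each chart, $a(\cdot,0)$ has a strict local extremum at $0$. By the mean value theorem there are $-r_0<s_i^-<0<s_i^+<r_0$ at which $\partial_1a(\cdot,0)$ has strictly opposite signs. Consider the continuous map

$$(s,t)\mapsto\big((Q_i\cdot e_1)_{i\le m},\,(Q_i\cdot e_2)_{i\le l}\big)\quad\text{on}\quad\prod_{i\le m}[s_i^-,s_i^+]\times[t^-,t^+]^l.$$

By Lemma 7, for $p\ge p(r_0)$ each component has opposite signs on the corresponding pair of opposite faces. By the Poincaré–Miranda theorem, the map has a zero.

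The functions $u$ and $\sum_i\lambda_i\cdot Y_i$ are even, so the force at $\bar\xi_i$ is the mirror image of the force at $\xi_i$. For $i>l$ this says that $Q_i\cdot e_2=0$. Hence all $n$ forces vanish, and $\lambda=0$ by Lemma 6.

Letting $r_0\to0$ slowly as $p\to\infty$ gives $\xi_i\to\xi_i^*$. Lemma 7 then gives $t_i\to-4a(0)/\partial_2a(0)$. The Euclidean distance from $\xi_i$ to $\partial\Omega$ is $(\sqrt{b(0)}+o(1))\,t_i/p$, which proves (c).

## 8. End of the proof

In both cases we have found an even solution $u=U+\mathcal E$ of $u=\mathcal G(u_+^p)$, with $\xi_i\to\xi_i^*$. Its restriction $u_p$ to $\overline\Omega$ solves (1).

*Proof of (b).* The limits of $u_p(\xi_i)$ and $\max u_p$ follow from (6) and (7). The decay away from the spikes follows from (10). By (8), the measure $pu^{p+1}dA$ has mass $8\pi e+o(1)$ on each core and $\mathcal E$ elsewhere. The core of $\xi_i$ lies in $\Omega$ if $i\le l$. By evenness, it has half of its mass in $\Omega$ if $i>l$.

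*Proof of (a).* Let $|x-\xi_i|$ now denote Euclidean distance in $\overline\Omega$, which is comparable to $d(x,\xi_i)$. By reflection, $G_\Omega(x,y)=G(x,y)+G(x,\bar y)$. So Lemma 1 gives, on $\overline\Omega$,

$$c_iH(x,\xi_i)=\begin{cases}-4\log d(x,\bar\xi_i)+O(1),&i\le l,\\ O(1),&i>l.\end{cases}$$

In the first case $d(x,\bar\xi_i)\ge p^{-\kappa}/2\ge\delta_i$. Hence the $i$-th bracket in (a) equals

$$\sum_{y\in\{\xi_i,\bar\xi_i\}}\log\frac1{(\delta_i+d(x,y))^4}+O(1),$$

where the sum has a single term if $i>l$. This quantity is $O(p)$. Now (10) and the last formula in (4) give (a). The theorem is proved. ∎
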